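\documentclass{amsart}

\usepackage{amssymb,amsmath}

\theoremstyle{definition}
\newtheorem{ntn}{Notation}[section]
\newtheorem{dfn}[ntn]{Definition}
\theoremstyle{plain}
\newtheorem{lem}[ntn]{Lemma}
\newtheorem{prp}[ntn]{Proposition}
\newtheorem{thm}[ntn]{Theorem}
\newtheorem{cor}[ntn]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[ntn]{Remark}
\newtheorem{exa}[ntn]{Example}

\newcommand{\ol}[1]{{\overline{#1}}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ideal}[1]{{\langle#1\rangle}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\zero}{{\mathbf 0}}
\newcommand{\calD}{\mathcal D}
\newcommand{\calK}{\mathcal K}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\calO}{\mathcal O}
\newcommand{\calP}{\mathcal P}
\newcommand{\calW}{\mathcal W}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\frakP}{\mathfrak P}
\newcommand{\frakV}{\mathfrak V}
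\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\ch}{Ch}
\DeclareMathOperator{\cc}{CC}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lim}{lim}
\DeclareMathOperator{\Rees}{Rees}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}

\numberwithin{equation}{section}

\begin{document}

\title[Hypergeometric systems for all weights and subvarieties]{Characteristic cycles and slopes of hypergeometric systems for all weights and all smooth subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $L$-characteristic variety and cycle of the $A$-hypergeometric $D$-module $M_A(\beta)$ for every integer matrix $A$ of full rank, every parameter $\beta$, and every weight vector $L$ with $L_x+L_\del>0$. M.~Schulze and U.~Walther treated pointed $A$ and constant $L_x+L_\del$.

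Our method is reduction modulo split primes. It shows that all characteristic cycles of $M_A(\beta)$, in arbitrary algebraic coordinates, are limits of a single Lagrangian cycle.

We deduce that the slopes of $M_A(\beta)$ along any smooth subvariety are independent of $\beta$, and we describe them as pole orders of critical values. We compute the largest of all these slopes and show that it occurs along a coordinate subspace. Finally we prove the conjecture of Schulze and Walther on slopes at infinity, slopes being taken in the sense of Y.~Laurent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and overview}

The irregularity of a linear differential operator in one variable is recorded by its Newton polygon. Each edge gives the initial form of the operator for one choice of weights on $x$ and $\del$. An edge of slope $\rho>0$ signals formal solutions with a factor $\exp(cx^{-\rho}+\cdots)$.

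In several variables, characteristic varieties take the place of initial forms. Give the generators $x_j,\del_j$ of the Weyl algebra $D$ weights $u_j,v_j$ with $u_j+v_j>0$, and write $L=(L_x,L_\del)=(u,v)$. A holonomic module $M$ then has an $L$-characteristic variety $\ch^L(M)$ and an $L$-characteristic cycle $\cc^L(M)$. Y.~Laurent \cite{Lau87} attached such objects to any submanifold $Y$, using the filtrations $\rho F+V$ between the order filtration $F$ and the Kashiwara--Malgrange filtration $V$. The values $\rho$ at which they fail to be $F$-homogeneous are the slopes of $M$ along $Y$. For a hypersurface they govern the Gevrey orders of formal solutions \cite{LM99}.

M.~Schulze and U.~Walther \cite{SW08} computed these invariants for the hypergeometric systems $M_A(\beta)$ of \cite{GGZ87,GKZ89} under three restrictions: the matrix $A$ is pointed; the weight $L$ is \emph{projective}, meaning that $u_j+v_j$ is independent of $j$; and $Y$ is a coordinate subspace. They showed that $\ch^L(M_A(\beta))$ is the union of the conormal varieties indexed by a polyhedral complex $\Phi^L_A$, the $(A,L)$-umbrella, and that the slopes at the origin are the jumps of this complex \cite[Cor.~4.17, 4.18]{SW08}. For coordinate varieties at infinity they left a conjecture \cite[Conj.~5.18]{SW08}.

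M.-C.~Fern\'andez-Fern\'andez \cite{FF10} removed pointedness for slopes along coordinate hyperplanes, and with F.~Castro-Jim\'enez \cite{FC12} she extended the results of \cite{SW08} to binomial $D$-modules. A tropical interpretation of these slopes is due to J.-C.~Hsiao \cite{Hsi26}. C.~Berkesch and Fern\'andez-Fern\'andez \cite{BF20} computed the multiplicities for all $\beta$, and S.~Tan \cite{Tan26} proved that they are upper semicontinuous. As far as we know, the restrictions on $L$ and $Y$ have remained. They guarantee that the symbols of the toric and Euler operators cut out a variety of the correct dimension. For other weights this fails already for $A=(1\ \ 2)$, and $\ch^L(M_A(\beta))$ need not be Lagrangian (Example~\ref{ex-weight}). In this article we remove all three restrictions.

Section~\ref{limits} introduces weighted charts, which cover both weight vectors on $D$ and Laurent's filtrations, and the limit $\Lim_L$ of a cycle in such a chart. In Section~\ref{modp} we prove that in every weighted chart
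\begin{equation}\label{main}
\cc^L(M_A(\beta))=\sum_G m_G(\beta)\cdot\Lim_L[\Lambda_G]
\end{equation}
(Theorem~\ref{limit}). Here $G$ runs through the faces of the cone of $A$, and $\Lambda_G$ is the conormal variety of the corresponding torus orbit. The integers $m_G(\beta)$ are positive and do not depend on the chart. The proof uses $p$-supports, studied by M.~Kontsevich \cite{Kon09}, T.~Bitoun \cite{Bit19} and C.~Dodd \cite{Dod15}. The point is that the $p$-support does not depend on coordinates or weights, and that it equals $\bigcup_G\Lambda_G$ once $\beta$ is reduced into $\FF_p^d$. For $L=F$, the coefficient of the zero section in \eqref{main} is an instance of the rank formula for Fourier transforms of regular holonomic modules; see Y.~Ito and K.~Takeuchi \cite{IT20}.

In Section~\ref{weights} we make \eqref{main} explicit for all weight vectors on $D$. Theorem~\ref{flagged} describes $\ch^L(M_A(\beta))$ by a \emph{flagged umbrella}, which reduces to $\Phi^L_A$ for projective $L$. Theorem~\ref{cycle} expresses the multiplicities through degrees of explicit maps. For generic $L$ these degrees are lattice indices (Corollary~\ref{generic}).

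Section~\ref{slopes} concerns a smooth subvariety $Y\subseteq\CC^n$ of any codimension. By Theorem~\ref{critical}, the slopes at each point of $Y$ are independent of $\beta$ and are pole orders of critical values of the Laurent polynomials $\sum_{j\in G}x_jt^{\ba_j}$. As $Y$ varies, one system can have infinitely many slopes. Theorem~\ref{largest} gives the optimal bound for all of them,
\[
\rho\le\frac{\kappa_A}{1-\kappa_A},
\]
where $\kappa_A<1$ is an explicit polyhedral constant. If $\kappa_A>0$ the bound is attained along a coordinate subspace.

In Section~\ref{infinity} we extend \eqref{main} to arbitrary smooth compactifications, and we prove \cite[Conj.~5.18]{SW08} for all $A$ (Corollary~\ref{conj}). Here it matters that slopes are taken in Laurent's sense. With the variant in \cite[Def.~3.4]{SW08}, read literally, the conjecture is false (Remark~\ref{literal}).

All subvarieties below are algebraic; we do not treat transcendental submanifolds.

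\section{Filtrations and limit cycles}\label{limits}

\subsection{Orbits and conormals}

\begin{ntn}
Let $A=(a_{i,j})\in\ZZ^{d\times n}$ have rank $d$ and columns $\ba_1,\dots,\ba_n$. After row operations we may assume $\ZZ A=\ZZ^d$. We do not assume that $A$ is pointed. Sets of columns are identified with subsets of $\{1,\dots,n\}$, and $\ol\tau$ is the complement of $\tau$. A \emph{face} $G$ is the set of columns killed by a linear form that is nonnegative on all columns. A set $\tau$ is \emph{$F$-homogeneous} if some linear form equals $1$ on $\tau$.

Let $X=\CC^n$, and let $(x,\xi)$ be the coordinates of $T^*X$. For $\beta\in\CC^d$ put
\[
M_A(\beta)=D/D\ideal{I_A,E-\beta},\qquad E_i=\sum_ja_{i,j}x_j\del_j,
\]
where $I_A$ is the kernel of $\CC[\del]\to\CC[\NN A]$. The torus $\TT=(\CC^*)^d$ acts on $\xi$ by $(t\cdot\xi)_j=t^{\ba_j}\xi_j$. With $\one_\tau$ the indicator vector of $\tau$, put
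\[
O^\tau=\TT\cdot\one_\tau,\qquad C^\tau=\Bigl\{(x,\xi)\Bigm|\xi\in O^\tau,\ \sum_jx_j\xi_j\ba_j=0\Bigr\}.
\]
As the conormal bundle of $O^\tau$, the variety $C^\tau$ is irreducible and Lagrangian. Its closure is stable under scaling of $\xi$ if and only if $\tau$ is $F$-homogeneous. For a face $G$, we denote the closure of $C^G$ by $\Lambda_G$. Since $\Var(I_A)=\bigsqcup_GO^G$,
\[
\Lambda:=\Bigl\{(x,\xi)\Bigm|\xi\in\Var(I_A),\ \sum_jx_j\xi_j\ba_j=0\Bigr\}=\bigsqcup_GC^G=\bigcup_G\Lambda_G.
\]
The support of a cycle $Z$ is denoted by $|Z|$.
\end{ntn}

\subsection{Weighted charts}

\begin{dfn}
A \emph{weighted chart} on a smooth $n$-dimensional variety consists of an affine open set $U$, \'etale coordinates $z_1,\dots,z_n$ on $U$, and $L=(u,v)\in\QQ^{2n}$ with $u_j+v_j>0$ for all $j$, subject to one of the following conditions.
\begin{enumerate}
\item[(a)] $U=\CC^n$ with its standard coordinates. We then put $\calO_0=\CC$.
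\item[(b)] $u_j\le0$ for all $j$. We then put $\calO_0=\calO(U)$.
\end{enumerate}
Let $D_U$ be the ring of differential operators on $U$, and $R=\calO(U)[\zeta]$ the coordinate ring of $T^*U$. We let $L_kD_U$ be the span of all $fz^\alpha\del_z^\gamma$ with $f\in\calO_0$ and $u\cdot\alpha+v\cdot\gamma\le k$. We define $L_kR$ in the same way, with $\zeta$ in place of $\del_z$.
\end{dfn}

Since $u+v>0$, the rings $D_U$ and $R$ have the same commutative associated graded ring $W$. Multiplying $L$ by a positive integer only regrades $W$, so we may take $L$ integral whenever convenient. Then
\[
\Rees(R)=\bigoplus_kL_kR\cdot\eps^k=\calO_0[\eps,\eps^{u_j}z_j,\eps^{v_j}\zeta_j]
\]
is finitely generated. It is the graded ring of $\Rees(D_U)$ for the order filtration, so $\Rees(D_U)$ is Noetherian.

For a finite $D_U$-module $M$ with a good $L$-filtration, $\ch^L(M)\subseteq\Spec(W)$ is the support of $\gr^L(M)$. If it has dimension at most $n$, then $\cc^L(M)$ is the $n$-cycle of $\gr^L(M)$. Neither depends on the good filtration \cite[Ch.~II, Prop.~1.3.1]{Sch85}.

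\subsection{Limits}

\begin{dfn}
For $Z\subseteq T^*U$ closed, let $\calZ$ be the closure of $Z\times\CC^*$ in $\Spec(\Rees(R))$, and put
\[
\Lim_LZ=\calZ\cap\{\eps=0\}\subseteq\Spec(W).
\]
For irreducible $Z$, the cycle $\Lim_L[Z]$ is the divisor of $\eps$ on $\calZ$; equivalently, it is the cycle of $\gr^L(\calO(Z))$. We extend $\Lim_L$ linearly to cycles.
\end{dfn}

For an effective $n$-cycle $Z$, the cycle $\Lim_LZ$ is an effective $n$-cycle with support $\Lim_L|Z|$. The next statement follows from Nakayama's Lemma and \cite[Lem.~A.2.7]{Ful98}.

\begin{lem}\label{special}
Let $\calP$ be a finite module over a finitely generated commutative algebra over a field, and let $\eps$ be a nonzerodivisor on $\calP$. Then $\supp(\calP)$ is the closure of $\supp(\calP[\eps^{-1}])$, and $\supp(\calP/\eps\calP)=\supp(\calP)\cap\{\eps=0\}$. If $\dim\calP\le n+1$, then the $n$-cycle of $\calP/\eps\calP$ is the divisor of $\eps$ on the $(n+1)$-cycle of $\calP$.\qed
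\end{lem}

Let $\KK$ be the field of formal Puiseux series in $\eps$. We write $\deg$ for minus the order, so $\deg(\eps^{-k})=k$. A $\KK$-point $\gamma$ of $T^*U$ is \emph{$L$-bounded} if $\deg f(\gamma)\le k$ for all $k$ and all $f\in L_kR$. Its \emph{limit} $\bar\gamma\in\Spec(W)$ sends the class of $f\in L_kR$ to the coefficient of $\eps^{-k}$ in $f(\gamma)$.

\begin{lem}\label{arcs}
The closed points of $\Lim_LZ$ are the limits of the $L$-bounded $\KK$-points of $Z$.
\end{lem}

\begin{proof}
An $L$-bounded point of $Z$ gives a point of $\calZ$ with values in the valuation ring of $\KK$, and $\bar\gamma$ is its specialization. Conversely, a point of $\Lim_LZ$ lies on an irreducible curve in $\calZ$ on which $\eps$ is not constant. Parametrize a branch of this curve by a root of $\eps$.
\end{proof}

\section{Reduction to positive characteristic}\label{modp}

\subsection{Limits of the $p$-support}

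In this subsection the ground field is $\FF_p$, and $D_U=\bigoplus_\gamma\calO(U)\del_z^\gamma$ has no divided powers. Weighted charts, characteristic cycles and $\Lim_L$ are defined as above. The formulas
\[
\chi(f)=f^p\quad(f\in\calO(U)),\qquad\chi(\zeta_j)=\del_{z_j}^p
\]
define an isomorphism $\chi$ from $R$ onto the center of $D_U$. It does not depend on the coordinates: it sends a vector field $\delta$ to $\delta^p-\delta^{[p]}$, where $\delta^{[p]}$ is the $p$-th power of $\delta$ as a derivation \cite[\S1.3]{BMR08}. A finite $D_U$-module $M$ thus gives a finite $R$-module $\chi_*M$, whose support is the \emph{$p$-support} of $M$.

Good filtrations over $D_U$ and over its center are compared in \cite{Bit19}, notably for the Bernstein filtration. The same idea applies in every weighted chart.

\begin{prp}\label{center}
One has $\ch^L(M)=\Lim_L\supp(\chi_*M)$. If $\dim\chi_*M\le n$, then $p^n\cc^L(M)=\Lim_L[\chi_*M]$.
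\end{prp}

\begin{proof}
Since $\chi(L_kR)\subseteq L_{pk}D_U$, the rule $f\eps^k\mapsto\chi(f)\eps^{pk}$ defines a ring homomorphism $\Rees(R)\to\Rees(D_U)$. Its image is central. It contains the $p$-th powers of $\eps$, $\eps^{u_j}z_j$, $\eps^{v_j}\del_{z_j}$ and of all elements of $\calO_0$. Hence $\Rees(D_U)$ is a finite $\Rees(R)$-module, and so is the Rees module $\calP$ of a good filtration on $M$. The induced map $W\to W$ raises each generator to its $p$-th power, so it is the Frobenius map.

The element $\eps\in\Rees(R)$ acts injectively on $\calP$, namely as $\eps^p$. Inverting it gives a direct sum of $p$ copies of $(\chi_*M)[\eps^{\pm1}]$. Dividing by it gives an iterated extension of $p$ copies of $\gr^L(M)$, on which $W$ acts through Frobenius. Restriction of scalars along Frobenius preserves supports, and it multiplies lengths at $n$-dimensional primes by $p^n$. Lemma~\ref{special} now gives the first claim, as well as $p\cdot p^n\cc^L(M)=p\cdot\Lim_L[\chi_*M]$.
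\end{proof}

\subsection{Split points}

Finitely many complex varieties, charts and finite modules always have models over a finitely generated subring $B\subseteq\CC$. Two choices of models become isomorphic after enlarging $B$. A \emph{split point} of $B$ is a ring homomorphism $B\to\FF_p$. We denote reduction along it by a subscript $p$.

Every such $B$ has split points. Indeed, a residue field of a closed point of $B\otimes\QQ$ is a number field, and $B$ maps into its ring of integers with one integer inverted. Infinitely many primes split completely in that field.

We say that a statement holds \emph{for almost all split points} if, after enlarging $B$, it holds for all of them. Finitely many such statements hold simultaneously for at least one split point.

\begin{lem}\label{spread}
Fix a weighted chart, a finite $D_U$-module $M$, and finitely many closed subsets and cycles in $T^*U$ and in $\Spec(W)$. For almost all split points, the operations $\ch^L$, $\cc^L$ and $\Lim_L$ on these objects commute with reduction, dimensions are preserved, and distinct subsets or cycles have distinct reductions.
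\end{lem}

\begin{proof}
Filter a model $M_B$ by means of finitely many generators. Then $\gr^L(M_B)$ is finite over the finitely generated commutative $B$-algebra $W_B$. By generic flatness we may assume that it is $B$-flat. Then $M_B/L_kM_B$ is an increasing union of iterated extensions of flat modules, hence flat. So $L_kM_B\to M_B$ stays injective under any base change, and $\gr^L$ commutes with base change. The same argument applies to the coordinate ring of a closed subset of $T^*U$.

It remains to compare supports and multiplicities of finitely many finite modules over commutative rings. Choose prime filtrations of them over $\CC$, and enlarge $B$ so that these are defined over $B$ with flat quotients. After localizing $B$, the varieties that occur have geometrically integral fibers of constant dimension, and the inclusions among them are the same in all fibers \cite[\S9]{Gro66}.
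\end{proof}

\begin{dfn}
A finite $D_U$-module $M$ has \emph{constant $p$-cycle} $Z$, where $Z$ is an effective $n$-cycle on $T^*U$, if for almost all split points
\[
\supp(\chi_*M_p)=|Z|_p\quad\text{and}\quad[\chi_*M_p]=p^nZ_p.
\]
\end{dfn}

This property involves neither coordinates nor weights, and it is preserved by restriction to open subsets. Proposition~\ref{center} and Lemma~\ref{spread} yield the following.

\begin{cor}\label{transfer}
If $M$ has constant $p$-cycle $Z$, then $\ch^L(M)=\Lim_L|Z|$ and $\cc^L(M)=\Lim_LZ$ in every weighted chart.\qed
\end{cor}

\subsection{The $p$-cycle of the hypergeometric system}

\begin{lem}\label{psupp}
Over $\FF_p$, and for $\beta\in\FF_p^d$, the $p$-support of $M=M_A(\beta)$ is $\Lambda$.
\end{lem}

\begin{proof}
Extend scalars to an algebraic closure $k$ of $\FF_p$. The map $\chi$ sends each binomial generator of $I_A$ to its $p$-th power. From $(x_j\del_j)^p-x_j\del_j=x_j^p\del_j^p$ and $\beta_i^p=\beta_i$ we get
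\[
\chi\Bigl(\sum_ja_{i,j}x_j\xi_j\Bigr)=E_i^p-E_i=(E_i-\beta_i)^p-(E_i-\beta_i).
\]
These elements are central and kill the generator of $M$. So the $p$-support lies in $\Lambda$.

Conversely, fix a $k$-point $\xi$ of $\Var(I_A)$. Put $S=k[\NN A]$ and $S_\xi=S/\ideal{\del_j^p-\xi_j}$. The module $D\otimes_{k[\del]}S_\xi=k[x]\otimes_kS_\xi$ is finite and free over $k[x_1^p,\dots,x_n^p]$. It therefore restricts to a vector bundle on the fiber $H$ of $\Lambda$ over $\xi$, which is a linear space. As $I_A$ is $\ZZ^d$-graded, right multiplication by the $E_i$ defines commuting endomorphisms of this bundle. They satisfy $E_i^p=E_i$, so they are simultaneously diagonalizable. The restriction of $\chi_*M$ to $H$ is the cokernel of $E-\beta$, hence a direct summand of the bundle. It thus has constant rank, and it suffices to show that its fiber at $0\in H$ is nonzero.

On $D/\sum_jx_jD=k[\del]$, right multiplication by $E_i$ multiplies $\del^\gamma$ by $(A\gamma)_i$. So the fiber at $0$ surjects onto the part of $S_\xi$ of degree $\beta\in(\ZZ/p)^d$. This part is the fiber at $\xi$ of the $k[p\NN A]$-module spanned by all $t^\ba$ with $\ba\in\NN A$ and $\ba\equiv\beta$ modulo $p$. That module is finite and torsion-free. It is nonzero because $\NN A$ surjects onto the finite group $(\ZZ/p)^d$. Hence all its fibers are nonzero.
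\end{proof}

Let $\hat F=(\one,\zero)$. Then $\cc^{\hat F}$ is the usual characteristic cycle of the Fourier transform.

\begin{thm}\label{limit}
For all $A$ and $\beta$ there are integers $m_G(\beta)\ge1$ such that $\cc^{\hat F}(M_A(\beta))=\sum_Gm_G(\beta)[\Lambda_G]$, and this is the constant $p$-cycle of $M_A(\beta)$. In every weighted chart on $X$,
\[
\ch^L(M_A(\beta))=\Lim_L\Lambda,\qquad\cc^L(M_A(\beta))=\sum_Gm_G(\beta)\cdot\Lim_L[\Lambda_G].
\]
In particular, $\ch^L(M_A(\beta))$ is independent of $\beta$, and all its components have dimension $n$.
\end{thm}

\begin{proof}
Put $M=M_A(\beta)$, and let $B$ contain the $\beta_i$. A split point maps $\beta$ into $\FF_p^d$, so $M_p$ has $p$-support $\Lambda_p$ by Lemma~\ref{psupp}. Each component of $\Lambda_p$ is stable under scaling of $x$, and hence is its own $\hat F$-limit. Proposition~\ref{center} therefore gives
\[
\ch^{\hat F}(M_p)=\Lambda_p,\qquad[\chi_*M_p]=p^n\cc^{\hat F}(M_p)
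\]
for almost all split points. By Lemma~\ref{spread}, $\ch^{\hat F}(M)=\Lambda$, and $M$ has constant $p$-cycle $\cc^{\hat F}(M)$. Now apply Corollary~\ref{transfer}.
\end{proof}

\begin{rmk}
The numbers $m_G(\beta)$ are known, since $\hat F$ is projective. For pointed $A$ with nonzero columns, they are given by \cite[Thm.~4.21]{SW08} if $\beta$ is not rank-jumping, and by \cite[Thm.~4.1]{BF20} in general.

Any other $A$ reduces to the pointed matrix $\tilde A$ with columns $(1,0)$ and $(1,\ba_j)$. Indeed, use the coordinates $\xi_0$ and $\xi_j/\xi_0$ on $\{\xi_0\ne0\}$. There the Fourier transform of $M_{\tilde A}(0,\beta)$ is the exterior product of that of $M_A(\beta)$ with a rank one connection on $\CC^*$. So $m_G(\beta)$ equals the number $m_{G\cup\{0\}}(0,\beta)$ attached to $\tilde A$.

By \cite[Thm.~1.1]{Tan26}, each $m_G$ is thus Zariski upper semicontinuous. Theorem~\ref{limit} extends this semicontinuity to every coefficient of $\cc^L(M_A(\beta))$ in every weighted chart.
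\end{rmk}

\section{Characteristic variety for arbitrary weights}\label{weights}

In this section $U=X$, and $L=(u,v)$ is any weight vector with
\[
c:=\min_j(u_j+v_j)>0.
\]

\subsection{The flagged umbrella}

\begin{dfn}
Let $P_A^L=\{h\in\Hom(\QQ^d,\QQ)\mid h(\ba_j)\le v_j\text{ for all }j\}$. For $h\in P^L_A$ put
\[
\tau(h)=\{j\mid h(\ba_j)=v_j\},\qquad w_j=u_j+h(\ba_j).
\]
We call $w_j$ the \emph{level} of $j$. The \emph{condition of level $\lambda$} on $\theta\in\CC^n$ is
\begin{equation}\label{level}
\sum_{w_j=\lambda}\theta_j\ba_j\in\sum_{w_j>\lambda}\CC\ba_j.
\end{equation}
The \emph{flag} $\sigma(h)$ consists of $\tau(h)$ and the ordered partition of $\{j\mid w_j\ge c\}$ by level. The \emph{flagged umbrella} is the finite set $\Psi_A^L=\{\sigma(h)\mid h\in P_A^L\}$. For $\sigma=\sigma(h)$ put
\[
C^\sigma=\bigl\{(x,t\cdot\one_{\tau(h)})\bigm|t\in\TT,\ (x_jt^{\ba_j})_j\text{ satisfies \eqref{level} for all }\lambda\ge c\bigr\}.
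\]
Finally, put $\Phi_A^L=\{\tau(h)\mid h\in P_A^L\}$.
\end{dfn}

The sets $\tau(h)$ correspond to those faces of the cone spanned by $(1,0)$ and the $(v_j,\ba_j)$ which do not contain $(1,0)$. So for pointed $A$, $\Phi_A^L$ is the umbrella of \cite[Def.~2.7]{SW08}. If $L$ is projective then $w_j\le c$, with equality exactly on $\tau(h)$. In that case $\Psi^L_A=\Phi^L_A$ and $C^{\sigma(h)}=C^{\tau(h)}$.

\begin{lem}\label{approx}
The set $Z=\bigcup_{\sigma\in\Psi_A^L}C^\sigma$ has dimension at most $n$. It consists of the limits of all $L$-bounded $\KK$-points $(x,\xi)$ such that
\begin{equation}\label{almost}
\xi\in\Var(I_A),\qquad\deg\sum_jx_j\xi_j\ba_j<c.
\end{equation}
\end{lem}

\begin{proof}
Fix $h$, and let $r$ be the rank of the columns of level at least $c$. These include $\tau(h)$. So $t$ enters the definition of $C^{\sigma(h)}$ only through an $r$-dimensional quotient of $\TT$. For fixed $t$, the conditions \eqref{level} with $\lambda\ge c$ define a subspace of codimension $r$. Hence $\dim C^{\sigma(h)}\le n$.

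Let $(x,\xi)$ be $L$-bounded with limit $(\bar x,\bar\xi)$, and assume \eqref{almost}. Write $\xi=t\cdot\one_G$ with $t\in\TT(\KK)$, and put $h(\ba)=\deg t^\ba$. Let $\ell$ be a linear form defining the face $G$. Multiplying each $t^\ba$ by $\eps^{N\ell(\ba)}$ does not change $\xi$. Taking $N\gg0$, we may assume that $h(\ba_j)<v_j$ and $w_j<c$ for $j\notin G$. Then $h\in P_A^L$ and $\bar\xi=\bar t\cdot\one_{\tau(h)}$, where $\bar t$ is the leading coefficient of $t$. Each $x_j\xi_j$ has degree at most $w_j$. For $j\in G$, its coefficient in that degree is $\bar x_j\bar t^{\ba_j}$. For $\lambda\ge c$ the coefficient of $\eps^{-\lambda}$ in $\sum_jx_j\xi_j\ba_j$ vanishes, and this gives \eqref{level}. So $(\bar x,\bar\xi)\in C^{\sigma(h)}$.

Conversely, let $(\bar x,\bar t\cdot\one_{\tau(h)})$ be as in the definition of $C^{\sigma(h)}$. For each level $\lambda$ choose $\theta^\lambda\in\CC^n$ with $\theta^\lambda_j=\bar x_j\bar t^{\ba_j}$ if $w_j=\lambda$, and $\theta_j^\lambda=0$ if $w_j<\lambda$. For $\lambda\ge c$, condition \eqref{level} lets us arrange that $A\theta^\lambda=0$. Put
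\[
\xi_j=\bar t^{\ba_j}\eps^{-h(\ba_j)},\qquad x_j=\xi_j^{-1}\sum_\lambda\eps^{-\lambda}\theta_j^\lambda.
\]
This point is $L$-bounded, satisfies \eqref{almost}, and has the prescribed limit.
\end{proof}

\begin{thm}\label{flagged}
For every $A$, every $\beta$, and every $L$ with $u+v>0$,
\[
\ch^L(M_A(\beta))=\bigcup_{\sigma\in\Psi_A^L}C^\sigma.
\]
In particular, $\ch^L(M_A(\beta))=\bigsqcup_{\tau\in\Phi_A^L}C^\tau$ if $L$ is projective.
\end{thm}

\begin{proof}
By Theorem~\ref{limit} we must show that $\Lim_L\Lambda=Z$. Lemmas~\ref{arcs} and \ref{approx} give $\Lim_L\Lambda\subseteq Z$.

Let $q\in Z$ be the limit of a point $\gamma$ satisfying \eqref{almost}. Choose a rational $c'<c$ larger than the degree in \eqref{almost}. After a dilation, $L$ and $c'$ are integral. Let $\calW\subseteq T^*X\times\CC^d\times\CC$ be the closure of
\[
\Bigl\{\Bigl(\eps^ux,\ \eps^v\xi,\ \eps^{c'}\sum_jx_j\xi_j\ba_j,\ \eps\Bigr)\Bigm|x\in X,\ \xi\in\Var(I_A),\ \eps\in\CC^*\Bigr\}.
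\]
It is irreducible of dimension $n+d+1$, and $\gamma$ shows that it contains $(q,0,0)$. By curve selection as in Lemma~\ref{arcs}, and by Lemma~\ref{approx}, its fiber over $\eps=0$ lies in $Z\times\CC^d$.

Let $\calW'\subseteq\calW$ be the zero set of the coordinates of $\CC^d$. By Krull's theorem, every component of $\calW'$ has dimension at least $n+1$. As $\dim Z\le n$, none lies in $\{\eps=0\}$. Thus $\calW'$ is the closure of its part over $\eps\ne0$. That part is $\{(\eps^ux,\eps^v\xi,0,\eps)\mid(x,\xi)\in\Lambda\}$, so $q\in\Lim_L\Lambda$.
\end{proof}

The components of $\ch^L(M_A(\beta))$ are therefore the closures of those $C^\sigma$ that have dimension $n$. If $L$ is not projective, several flags can give the same component.

\subsection{Multiplicities}

The definitions above apply to a face $G$, with the lattice $\ZZ G$ and the torus $\TT_G=\Hom(\ZZ G,\CC^*)$. For $h\in P_G^L$, let $K_h\subseteq\CC^G$ be the subspace on which \eqref{level} holds for \emph{all} $\lambda$. Its codimension is the rank of $G$. So the map
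\[
\psi_h\colon\TT_G\times K_h\times\CC^{\ol G}\to T^*X,\qquad(t,\theta,x_{\ol G})\mapsto\bigl((\theta_jt^{-\ba_j})_{j\in G},\,x_{\ol G},\,t\cdot\one_{\tau(h)}\bigr),
\]
has an $n$-dimensional source. If $\psi_h$ is generically finite, let $[\psi_h]$ be its degree times the closure of its image. Otherwise put $[\psi_h]=0$.

\begin{dfn}
Let $\iota(h)$ be the index in $\ZZ G$ of the group generated by the $\ba_j$ with $j\in\tau(h)$ and the $\ba_i-\ba_j$ with $w_i=w_j$. We call $h\in P_G^L$ a \emph{node} if $\iota(h)$ is finite.
\end{dfn}

A node is determined by $\tau(h)$ and its level sets, so there are finitely many nodes. If $h$ is not a node, some integral linear form $\ell\ne0$ vanishes on $\tau(h)$ and is constant on each level set. Then $r\in\CC^*$ acts on the fibers of $\psi_h$ by $t^\ba\mapsto r^{\ell(\ba)}t^\ba$ and $\theta_j\mapsto r^{\ell(\ba_j)}\theta_j$, so $[\psi_h]=0$.

The next two results are modeled on the computation of initial ideals of discriminants by A.~Dickenstein, E.~Feichtner and B.~Sturmfels \cite{DFS07}.

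\begin{thm}\label{cycle}
For every $A$, every $\beta$, and every $L$ with $u+v>0$,
\[
\cc^L(M_A(\beta))=\sum_Gm_G(\beta)\sum_{h\in P_G^L\ \mathrm{node}}[\psi_h].
\]
\end{thm}

\begin{proof}
We show that the inner sum is $\Lim_L[\Lambda_G]$. The variables outside $G$ contribute the constant factor $\CC^{\ol G}\times\{0\}$, so we may assume $G=A$. We identify $C^A$ with $\TT\times\ker(A)$ by $\xi=t\cdot\one_A$ and $\theta_j=x_j\xi_j$.

Let $\calZ$ be the normalization of the closure of $C^A\times\CC^*$ in $\Spec(\Rees(R))$. Then $\Lim_L[\Lambda_A]$ is the direct image of the divisor of $\eps$ on $\calZ$. Let $\nu$ be the valuation of a component of this divisor, and put $h_\nu(\ba)=-\nu(t^\ba)/\nu(\eps)$. Since $\eps^{v_j}t^{\ba_j}$ is regular on $\calZ$, we have $h_\nu\in P_A^L$. Replacing $L$ by $NL$ amounts to adjoining an $N$-th root of $\eps$, and it multiplies all $h_\nu$ and all nodes by $N$. So we may assume that these are integral.

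Let $h\in P_A^L$ be integral. For each level $\lambda$, take a basis of the solutions of \eqref{level} supported in level $\lambda$. Extend each basis vector to some $\theta\in\ker(A)$ supported in levels $\ge\lambda$. The $n-d$ vectors $(\eps^{w_j-\lambda}\theta_j)_j$ are linearly independent for every $\eps\in\CC$. They span a subbundle $\calK_h\subseteq\CC^n\times\CC$ with fiber $\eps^w\ker(A)$ over $\eps\ne0$ and fiber $K_h$ over $0$. The coordinates
\[
\tilde t^\ba=\eps^{h(\ba)}t^\ba,\qquad\tilde\theta_j=\eps^{w_j}\theta_j
\]
identify $C^A\times\CC^*$ with the part of the smooth variety $\TT\times\calK_h$ over $\eps\ne0$. We have
\[
\eps^{u_j}x_j=\tilde\theta_j\tilde t^{-\ba_j},\qquad\eps^{v_j}\xi_j=\eps^{v_j-h(\ba_j)}\tilde t^{\ba_j}.
\]
So there is a birational morphism $\TT\times\calK_h\to\calZ$ that induces $\psi_h$ over $\eps=0$. If $\psi_h$ is generically finite, the order of vanishing along $\TT\times K_h$ is therefore one of the valuations $\nu$. It has $h_\nu=h$ and $\nu(\eps)=1$, and it contributes $[\psi_h]$ to the limit.

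Conversely, take any $\nu$ and put $h=h_\nu$. Then $\nu(\tilde t^\ba)=0$ and $\nu(\tilde\theta_j)\ge0$, so $\nu$ has a center on $\TT\times\calK_h$. This center lies in $\TT\times K_h$ and dominates a variety of dimension $n$. Hence it is all of $\TT\times K_h$. Thus $\psi_h$ is generically finite, and $\nu$ is the valuation just described.
\end{proof}

Call $L$ \emph{generic} if the following holds for all $G$ and all $h\in P_G^L$: the $\ba_j$ with $j\in\tau(h)$, together with the differences $\ba_i-\ba_j$ along a spanning tree of each level set, are linearly independent. The values of $h$ on these vectors are independent linear functions of $(u,v)$. So the nongeneric weights lie in finitely many hyperplanes.

Call a node \emph{simple} if each level set, taken modulo the span of the higher levels, is either a circuit or a single nonzero vector. Here a circuit is a minimal dependent family, possibly a single zero vector. Let $J(h)$ be the union of the level sets of the second kind.

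\begin{cor}\label{generic}
For generic $L$ and every $\beta$,
\[
\cc^L(M_A(\beta))=\sum_Gm_G(\beta)\sum_{h\in P_G^L\ \mathrm{simple}}\iota(h)\cdot\bigl[\Var(x_{J(h)},\xi_{\ol{\tau(h)}})\bigr].
\]
\end{cor}

\begin{proof}
Again let $G=A$. Let $h$ be a node with $k$ levels, and put $\tau=\tau(h)$. Genericity gives $|\tau|+n-k=d$, so $\dim K_h=k-|\tau|$. The space $K_h$ is the direct sum of its parts in the $k$ levels. The group $\TT\times(\CC^*)^k$ acts on the source of $\psi_h$ by translating $t$ and scaling these parts. It maps isogenously onto the coordinate torus of the variables $x,\xi_\tau$. So the image of $\psi_h$ is dense in $\Var(x_J,\xi_{\ol\tau})$, where $J$ is the set of coordinates that vanish on $K_h$. Thus $[\psi_h]\ne0$ if and only if $|J|=|\tau|$.

Let $k_0$ be the number of levels in which $K_h$ is zero. Then $|\tau|=k-\dim K_h\le k_0\le|J|$. Equality holds throughout exactly when $h$ is simple, and then $J=J(h)$. In that case $\psi_h$ is, on a dense open set and up to translation, a homomorphism of tori. Its kernel consists of the $t$ with $t^{\ba_j}=1$ on $\tau$ and $t^{\ba_j}$ constant on each level set. This group has order $\iota(h)$.
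\end{proof}

\begin{exa}\label{ex-weight}
Let $A=(1\ \ 2)$, so that $m_A(\beta)=m_\emptyset(\beta)=1$. Take $u=(2,1)$ and $v=(1,0)$. The symbols $\xi_1^2$ and $x_1\xi_1$ of the defining operators cut out a hyperplane in $T^*\CC^2$. Here $P_A^L=\{h\le0\}$, and its only node is $h=0$, with $\tau(h)=\{2\}$, $J(h)=\{1\}$ and $\iota(h)=2$. The empty face contributes the zero section. So
\[
\cc^L(M_A(\beta))=2\,[\Var(x_1,\xi_1)]+[\Var(\xi_1,\xi_2)],
\]
and the first component is not Lagrangian.
\end{exa}

\section{Slopes along smooth subvarieties}\label{slopes}

\subsection{Slopes and critical values}

Let $Y$ be a smooth locally closed subvariety of a smooth variety. Near a point of $Y$ choose a chart $U$ with $Y\cap U=\Var(z_1,\dots,z_r)$. For $\rho\in\QQ_{>0}$, the filtration $L=\rho F+V$ is given by
\[
(u_i,v_i)=(-1,\rho+1)\quad(i\le r),\qquad(u_i,v_i)=(0,\rho)\quad(i>r).
\]
It does not depend on the coordinates. The variety $\Spec(W)$ is the cotangent bundle of the normal bundle of $Y\cap U$, so it is symplectic and projects to $Y\cap U$. We use the algebraic form of Laurent's critical indices \cite[\S3.4]{Lau87}. Our $\rho$ is the number $p/q$ of \cite{SW08}.

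\begin{dfn}\label{slope}
The number $\rho$ is a \emph{slope of $M$ along $Y$ at $y\in Y\cap U$} if some component of $\ch^L(M)$ is not stable under scaling of $\zeta$ and has $y$ in the closure of its image in $Y$.
\end{dfn}

Now let $Y\subseteq X$, and put $\varphi=\sum_jx_j\xi_j$. The point $(x,t\cdot\one_G)$ lies in $C^G$ if and only if $t$ is a critical point of $\sum_{j\in G}x_jt^{\ba_j}$, and then $\varphi$ is the critical value. A $\KK$-point of $T^*U$ is $L$-bounded if and only if $x$ tends to a point $x(0)\in U$ as $\eps\to0$ and
\[
\deg z_i\le-1,\quad\deg\zeta_i\le\rho+1\quad(i\le r),\qquad\deg\zeta_i\le\rho\quad(i>r).
\]

\begin{thm}\label{critical}
Let $Y_\rho\subseteq Y\cap U$ be the set of points $x(0)$, where $(x,\xi)$ runs through the $L$-bounded $\KK$-points of $\Lambda$ with $\deg\varphi=\rho$. For every $\beta$, the number $\rho$ is a slope of $M_A(\beta)$ along $Y$ at $y\in Y\cap U$ if and only if $y$ lies in the closure of $Y_\rho$.
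\end{thm}

\begin{proof}
Let $C$ be a component of $\ch^L(M_A(\beta))=\Lim_L\Lambda$. We first check that $C$ is Lagrangian (cf.~\cite[Cor.~4.1.2]{Lau87}). For this step, dilate $L$ to make it integral. Let $\calZ$ be the normalized closure of $\Lambda_G\times\CC^*$, where $C\subseteq\Lim_L\Lambda_G$, and put $\omega=\sum_id(\eps^{v_i}\zeta_i)\wedge d(\eps^{u_i}z_i)$. Since $u_i+v_i$ is constant and $\Lambda_G$ is Lagrangian, $\omega\wedge d\eps=0$ on $\calZ$. Near a general point of a divisor lying over $C$, the function $\eps$ is a power of an analytic local coordinate $e$. So $\omega\wedge de=0$. Thus $\omega$ vanishes on that divisor, and hence on $C$.

Put $\vartheta=\sum_{i\le r}z_i\zeta_i\in W$. Its Hamiltonian vector field generates the $V$-grading. Since $C$ is $L$-homogeneous, it is stable under scaling of $\zeta$ if and only if this vector field is tangent to $C$. Since $C$ is Lagrangian, this means that $\vartheta$ is constant on $C$. The constant must be $0$, because $\vartheta$ has $L$-degree $\rho>0$. So the points at which $\rho$ is a slope form the closure of the image of $\{\vartheta\ne0\}\cap\Lim_L\Lambda$ in $Y$.

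Let $\gamma=(x,t\cdot\one_G)$ be an $L$-bounded $\KK$-point of $\Lambda$, and write $'$ for $\eps\,d/d\eps$. From $\sum_jx_j\xi_j\ba_j=0$ we get $\sum_jx_j\xi_j'=0$. Hence
\[
\varphi'=\sum_j\xi_jx_j'=\sum_i\zeta_iz_i'.
\]
For $i>r$ we have $\deg z_i'<0$. For $i\le r$, the series $z_i'$ and $z_i$ have degree at most $-1$ and the same coefficient of $\eps$. Therefore
\[
\varphi'=\vartheta(\bar\gamma)\,\eps^{-\rho}+(\text{terms of degree}<\rho).
\]
So $\deg\varphi=\rho$ if and only if $\vartheta(\bar\gamma)\ne0$. By Lemma~\ref{arcs}, the image of $\{\vartheta\ne0\}\cap\Lim_L\Lambda$ is $Y_\rho$.
\end{proof}

\begin{exa}\label{ex-curve}
Let $A=(1\ \ 2)$ and $Y=\Var(x_2-x_1^k)$ with $k\ge3$. Take $z_1=x_2-x_1^k$ and $z_2=x_1$, so that $\zeta_1=\xi_2$ and $\zeta_2=\xi_1+kx_1^{k-1}\xi_2$. The point
\[
x_1=\eps^{1/k},\qquad x_2=k\eps/2,\qquad\xi_1=-x_1/(2x_2),\qquad\xi_2=\xi_1^2
\]
of $\Lambda$ has $\deg z_1=-1$, $\deg\zeta_1=2-2/k$, $\zeta_2=0$ and $\deg\varphi=1-2/k$. So $1-2/k$ is a slope along $Y$ at the origin. In particular, $M_A(\beta)$ has infinitely many slopes as $Y$ varies.
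\end{exa}

\subsection{The largest slope}

\begin{dfn}
For a nonempty set $S$ of columns put
\[
\kappa(S)=\max\Bigl\{\min_{j\in S}h(\ba_j)\Bigm|h\in\Hom(\QQ^d,\QQ),\ h(\ba_k)\le1\text{ for all }k\Bigr\}\in[0,1].
\]
Let $\kappa_A$ be the largest value $\kappa(S)$ that is smaller than $1$. If there is none, put $\kappa_A=0$.
\end{dfn}

By linear programming duality, $\kappa(S)$ is the least $\kappa\ge0$ such that $\conv(S)$ meets $\kappa\cdot\conv(A\cup\{0\})$. One has $\kappa(S)=1$ exactly when $S$ is contained in a member of $\Phi_A^F$.

\begin{thm}\label{largest}
For every $\beta$, each slope of $M_A(\beta)$ along any smooth subvariety of $X$, at any point, is at most $\kappa_A/(1-\kappa_A)$. In particular, there are no slopes if $\kappa_A=0$. If $\kappa_A>0$, then $\kappa_A/(1-\kappa_A)$ is a slope at the origin along a coordinate subspace.
\end{thm}

\begin{proof}
Let $\rho$ be a slope, and let $(x,t\cdot\one_G)$ be an $L$-bounded point of $\Lambda$ with $\deg\varphi=\rho$. Then $\deg x_j\le0$. Each $\xi_j$ is an $\calO(U)$-linear combination of the $\zeta_i$, so $\deg\xi_j\le\rho+1$. Adjust $t$ as in Lemma~\ref{approx}, so that $h(\ba)=\deg t^\ba$ is at most $\rho+1$ on all columns. Put
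\[
S=\{j\in G\mid h(\ba_j)\ge\rho\}.
\]
If a linear form $\ell$ were equal to $1$ on $S$, then
\[
\varphi=\sum_j(1-\ell(\ba_j))x_j\xi_j=\sum_{j\notin S}(1-\ell(\ba_j))x_j\xi_j
\]
would have degree less than $\rho$. So $S$ is nonempty and $\kappa(S)<1$. The form $h/(\rho+1)$ shows that $\rho/(\rho+1)\le\kappa(S)\le\kappa_A$. This is the asserted bound.

Now let $\kappa=\kappa_A=\kappa(S)>0$, and let $h$ realize $\kappa(S)$. Duality gives a relation
\[
\sum_{j\in S}\lambda_j\ba_j=\sum_k\mu_k\ba_k,\qquad\lambda,\mu\ge0,\qquad\sum_j\lambda_j=1,\qquad\sum_k\mu_k=\kappa.
\]
Applying $h$ shows that $h=\kappa$ on $\supp(\lambda)$ and $h=1$ on $\supp(\mu)$. Let $Y=\Var(x_j\mid j\notin\supp(\lambda))$ and $\rho=\kappa/(1-\kappa)$. Then $(\rho+1)h\in P_A^L$, and $\tau=\tau((\rho+1)h)$ contains both supports. Since $\kappa\ne1$, the relation shows that $\tau$ is not $F$-homogeneous. By Theorem~\ref{flagged}, the closure of $C^\tau$ is a component of $\ch^L(M_A(\beta))$. It contains points with $x=0$, so $\rho$ is a slope at the origin.
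\end{proof}

For $A=(1\ \ 2)$ one has $\kappa_A=1/2$. So the slopes in Example~\ref{ex-curve} accumulate at the largest slope, which is $1$.

\section{Slopes at infinity}\label{infinity}

\subsection{Arbitrary compactifications}

Let $X'$ be a smooth variety containing an open subset $X^\circ$ of $X$ as the complement of a divisor, and let $j\colon X^\circ\to X'$ be the inclusion. Take a chart $U\subseteq X'$ such that $U^\circ=U\cap X^\circ$ is $\{g\ne0\}$ for some $g\in\calO(U)$. For an irreducible closed $Z\subseteq T^*U^\circ$, let $[Z]^g$ be the divisor of $\lambda$ on the closure of
\begin{equation}\label{shift}
\{(q+\lambda\,d\log g,\ \lambda)\mid q\in Z,\ \lambda\in\CC\}
\end{equation}
in $T^*U\times\CC$. This is the construction in V.~Ginsburg's formula for open direct images of regular modules \cite{Gin86}; see \cite{KT25} for an irregular version. We write $[\Lambda_G]^g$ for the result of applying it to $\Lambda_G\cap T^*U^\circ$.

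\begin{thm}
The module $M'=j_*(M_A(\beta)|_{X^\circ})$ has constant $p$-cycle $\sum_Gm_G(\beta)[\Lambda_G]^g$ on $U$. So in every weighted chart on $U$,
\[
\cc^L(M')=\sum_Gm_G(\beta)\cdot\Lim_L[\Lambda_G]^g.
\]
The slopes of $M'$ along any smooth subvariety of $X'$, at any point, are independent of $\beta$.
\end{thm}

\begin{proof}
Let $m$ be the generator of $M=M_A(\beta)|_{U^\circ}$, and put $\calN_k=D_U[s]\,mg^{s-k}\subseteq M[s]g^s$. These modules exhaust $M[s]g^s$. Each quotient $\calN_{k+1}/\calN_k$ arises from $\calN_1/\calN_0$ by the substitution $s\mapsto s-k$. Since $M$ is holonomic, a nonzero polynomial in $s$ kills $\calN_1/\calN_0$ \cite{Kas78}. So for an integer $N\gg0$, the element $s+N$ acts bijectively on $M[s]g^s/\calN_0$. Hence $\calN_0/(s+N)\calN_0\cong M'$ on $U$.

Carry out the same construction over $B$. By generic flatness, applied to the graded module for the order filtration, we may assume that $\calN_1/\calN_0$ is $B$-flat. Then so is $M[s]g^s/\calN_0$. Therefore the reduction $\calN$ of $\calN_0$ at a split point embeds in $M_p[s]g^s=\calN[g^{-p}]$. In particular, $g^p$ and $s+N$ are nonzerodivisors on $\calN$.

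Write $\del_i=\del_{z_i}$ and $f=\del_i(g)/g$. On $M_p[s]g^s\cong M_p[s]$, the operator $\del_i$ acts as $\del_i+sf$. By Jacobson's formula,
\[
(\del_i+sf)^p=\del_i^p+s^pf^p+s\,\del_i^{p-1}(f).
\]
For $s=1$ the left side is $g^{-1}\del_i^pg=\del_i^p$. Hence $(\del_i+sf)^p=\del_i^p+(s^p-s)\chi(f)$.

By Theorem~\ref{limit}, the support of the $R[s]$-module $\chi_*\calN$ over $U^\circ$ is thus the union of the pullbacks of the varieties \eqref{shift}, for $Z=\Lambda_G$, under $s\mapsto\lambda=s^p-s$. The multiplicities are $p^nm_G(\beta)$. Since $\calN$ has no $g^p$-torsion, its support and cycle over $U$ are obtained by taking closures. The map $s\mapsto s^p-s$ is \'etale and sends $-N$ to $0$. For almost all split points, the closure of \eqref{shift} and the divisor of $\lambda$ on it commute with reduction. So Lemma~\ref{special}, applied to $s+N$, proves the first claim. The others follow from Corollary~\ref{transfer} and $m_G(\beta)\ge1$.
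\end{proof}

\subsection{Projectivized hypergeometric systems}

The operators $\del_j$ and $x_j\del_j$ extend to $\bar X=(\PP^1)^n$. They define the projectivized system $\calM_A(\beta)=\calD_{\bar X}/\calD_{\bar X}\ideal{I_A,E-\beta}$ of \cite[\S5]{SW08}. Fix a partition $\{1,\dots,n\}=\frakV_0\sqcup\frakV_\infty\sqcup J$, and let
\[
Y=\{x_j=0\text{ for }j\in\frakV_0,\ x_j=\infty\text{ for }j\in\frakV_\infty\}\cong(\PP^1)^J.
\]
The filtration $\rho F+V$ along $Y$ corresponds to the projective weight $L$ on $D$ with
\[
v_j=\rho+1\ \ (j\in\frakV_0),\qquad v_j=\rho-1\ \ (j\in\frakV_\infty),\qquad v_j=\rho\ \ (j\in J),
\]
and $u_j=\rho-v_j$. We write $\Phi(\rho)$ for $\Phi_A^L$.

\begin{dfn}
A set $\tau$ is a \emph{pyramid with vertex} $j\in\tau$ if $\ba_j$ is not in the span of $\tau\smallsetminus\{j\}$. Equivalently, $x_j$ vanishes on $C^\tau$. As in \cite[Def.~5.17]{SW08}, let $\Phi^Y_A(\rho)$ consist of those $\tau\in\Phi(\rho)$ that are not pyramids with vertex in $\frakV_\infty$. Let $Y^\tau\subseteq Y$ be the closure of the image of $C^\tau$ under $(x,\xi)\mapsto x_J$. It contains the point $x_J=0$.
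\end{dfn}

\begin{thm}\label{atinfinity}
For all $A$ and $\beta$, the number $\rho\in\QQ_{>0}$ is a slope of $\calM_A(\beta)$ along $Y$ at $y$ if and only if $y\in Y^\tau$ for some $\tau\in\Phi_A^Y(\rho)$ that is not $F$-homogeneous.
\end{thm}

\begin{proof}
Choose a standard chart $X_\frakP$ containing $y$. Its coordinates are $x_j'=1/x_j$ for $j\in\frakP$ and $x_j$ for $j\notin\frakP$, and $\frakV_\infty\subseteq\frakP\subseteq\ol{\frakV_0}$. For $j\in\frakP$, the symbols of $\del_j$ and $x_j\del_j$ are $\xi_j=-{x_j'}^2\xi_j'$ and $-x_j'\xi_j'$. Let $\Sigma$ be the characteristic variety for $\rho F+V$ in this chart. Forming $\gr^L$ commutes with inverting coordinates. So by Theorem~\ref{flagged}, $\Sigma$ agrees with $\bigcup_{\tau\in\Phi(\rho)}C^\tau$ over $X\cap X_\frakP$.

Let $\tau$ be as in the statement. For $j\in\frakV_\infty$, the function $x_j$ is not identically zero on $C^\tau$. The same holds for $j\in\frakP\cap J$, because $y_j\ne0$ and $y\in Y^\tau$. So $C^\tau$ meets $T^*(X\cap X_\frakP)$ and gives a component of $\Sigma$. This component is not stable under scaling of the cotangent variables, and its image is dense in $Y^\tau\cap X_\frakP$. Hence $\rho$ is a slope at $y$.

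Conversely, let $C$ be a component of $\Sigma$ as in Definition~\ref{slope}. By \cite[Thm.~1.1]{Smi01}, $\dim C\ge n$. The symbols of $I_A$ and $E$ vanish on $C$. Lemma~\ref{approx}, with $x=0$, shows that $\Var(\gr^L(I_A))\subseteq\bigcup_{\tau\in\Phi(\rho)}O^\tau$. So at a general point of $C$ we have $\xi\in O^\tau$ for some $\tau\in\Phi(\rho)$.

For $j\notin\tau$, the equation $\xi_j=0$ confines $C$ to an axis of the $j$-th coordinate plane of $T^*X_\frakP$. For $j\in\tau\cap\frakP$, the inequality $\xi_j\ne0$ forces $x_j'\ne0$. Let $C'\subseteq T^*\CC^\tau$ be the open part of the conormal bundle of $O^\tau$ on which $x_j\ne0$ for all $j\in\tau\cap\frakP$. Then $C$ lies in the closure of the product of $C'$ with $n-|\tau|$ axes. By dimension, $C$ equals this closure. As $C'\ne\emptyset$, we have $\tau\in\Phi_A^Y(\rho)$. As $C$ is not stable under scaling, $\tau$ is not $F$-homogeneous. Finally, the $x_j$ with $j\notin\tau$ are unconstrained on $C^\tau$. So the image of $C$ lies in $Y^\tau$, and $y\in Y^\tau$.
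\end{proof}

\begin{lem}\label{jump}
The function $\Phi_A^Y$ is locally constant at $\rho$ if and only if every member of $\Phi_A^Y(\rho)$ is $F$-homogeneous.
\end{lem}

\begin{proof}
Passing from $\rho$ to $\rho'$ adds $\rho'-\rho$ to every $v_j$. Suppose that $\tau$ is defined by $h$ at $\rho$ and by $h'$ at $\rho'\ne\rho$. Then $(h'-h)/(\rho'-\rho)$ equals $1$ on $\tau$. This proves necessity.

Assume now that all members of $\Phi_A^Y(\rho)$ are $F$-homogeneous. If $\tau(h)$ is one of them and $\ell=1$ on it, then $h+(\rho'-\rho)\ell$ defines the same set for $\rho'$ near $\rho$. There are only finitely many sets of columns. So it remains to show that $\tau'\in\Phi(\rho)$ whenever $\tau'\in\Phi_A^Y(\rho')$ for values $\rho'$ arbitrarily close to $\rho$.

The values $\rho'$ for which some member of $\Phi(\rho')$ contains $\tau'$ form the projection of a polyhedron, hence a closed set. So we can choose a minimal $\tau=\tau(h)\in\Phi(\rho)$ containing $\tau'$. Suppose that $\tau$ is a pyramid with vertex $j\in\frakV_\infty$. Then $j\notin\tau'$, since $\tau'$ is not such a pyramid. Perturbing $h$ by a form that vanishes on $\tau\smallsetminus\{j\}$ and is negative on $\ba_j$ shows that $\tau\smallsetminus\{j\}\in\Phi(\rho)$. This contradicts minimality.

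Hence $\tau\in\Phi_A^Y(\rho)$, and some $\ell$ equals $1$ on $\tau$. Let $h'$ define $\tau'$ at $\rho'$. For small $\delta>0$, the form $(1-\delta)h+\delta(h'-(\rho'-\rho)\ell)$ defines $\tau'$ at $\rho$.
\end{proof}

Theorem~\ref{atinfinity} and Lemma~\ref{jump} give the description conjectured in \cite[Conj.~5.18]{SW08}. For $\frakV_\infty=\emptyset$, it extends \cite[Cor.~4.18]{SW08} to all matrices.

\begin{cor}\label{conj}
For all $A$ and $\beta$, the slopes of $\calM_A(\beta)$ along a coordinate variety $Y\subseteq(\PP^1)^n$ are exactly the numbers $\rho\in\QQ_{>0}$ at which $\Phi_A^Y$ is not locally constant.\qed
\end{cor}

\begin{rmk}\label{literal}
In \cite[Def.~3.4]{SW08}, a slope at $y$ is a value at which the set of components meeting $T_y^*X$ jumps. For $M_A(\beta)$ along coordinate subspaces at the origin, this agrees with Definition~\ref{slope}. At infinity it can miss slopes.

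Let $A=(1\ \ 2)$ and $Y=\{(\infty,\infty)\}$. The set $\{1,2\}$ belongs to $\Phi_A^Y(\rho)$ only for $\rho=1$, so $\Phi_A^Y$ jumps there. This reflects the critical value $\varphi=-x_2'/(4{x_1'}^2)$, which is homogeneous of degree $-1$ in $x'$.

Put $\square=\del_1^2-\del_2$. For every $\rho$, the symbols of $\square$ and $E-\beta$ in the coordinates $x'$ are coprime. Their Koszul relation lifts to $\square\,(E-\beta)=(E-\beta+2)\,\square$, so they generate the graded ideal. For $\rho\ne1$, the characteristic variety therefore consists of the four planes in $\Var(x_1'\xi_1',x_2'\xi_2')$. For $\rho=1$ there is one more component. On it ${x_1'}^2\xi_2'=-1/4$, so it does not meet the cotangent space at $(\infty,\infty)$. The set of components meeting that space never jumps, and the conjecture fails under this reading.
\end{rmk}

\end{document}
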